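\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\smkl}{S^-_{k,\ell}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}

\title{Resolution of the giant spider conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spider $\smkl$ consists of $\ell$ directed paths of length $k$ which end in a common vertex and are otherwise disjoint. We prove, for all $k$ and $\ell$, that every digraph of minimum out-degree at least $k\ell$ contains $\smkl$ as a subgraph. This bound is tight, and it confirms the giant spider conjecture of Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn for digraphs. For general $k$, the best previous bound was of order $\ell^{k!}$. We also determine the extremal digraphs: for $k\geq 2$, the only digraphs of minimum out-degree $k\ell-1$ without a copy of $\smkl$ are the disjoint unions of complete digraphs of order $k\ell$.

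The other half of the conjecture asserts that in oriented graphs minimum out-degree $k\ell/2$ is enough. We show that this is false: for $k=2$ one needs at least $5\ell/4-O(1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A lower bound on the minimum out-degree $\delta^+(G)$ of a finite digraph $G$ is a one-sided hypothesis. It allows us to walk forwards from every vertex, but almost all vertices may have in-degree $1$. For this reason, exact out-degree thresholds are difficult to find even for very simple structures. The Caccetta--H\"aggkvist conjecture~\cite{CH} on short cycles is the best known example. Another is the Bermond--Thomassen conjecture on disjoint cycles, for which an asymptotic proof was recently given by Bang-Jensen, Wang and Wang~\cite{BWW}. A third is Thomass\'e's conjecture that an oriented graph with $\delta^+(G)\geq d$ has a directed path of length $2d$. Following work of Cheng and Keevash~\cite{CK} and of Ren, Xue and Yang~\cite{RXY}, a proof of it has just been posted by Brukhman~\cite{Bru}.

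The difficulty is most visible when several disjoint paths are required to end in the same vertex, as in Mader's conjecture~\cite{Mader} on subdivisions of acyclic digraphs. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT} showed that a subdivision of any given in-arborescence is forced by a large enough minimum out-degree. For an oriented path $H$ they found the exact threshold, which is $|V(H)|-1$. Liu and Yoo~\cite{LY} proved further results of the latter kind, and asked for which digraphs $H$ the condition $\delta^+(G)\geq |V(H)|-1$ forces a subdivision of $H$.

Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn~\cite{HKKMTT} began the study of the corresponding problem for subgraphs. They call an oriented tree \emph{grounded} if its vertices of in-degree at least $2$ all have the same height, where the height increases by one along each edge. They proved that only grounded trees can be forced by a large minimum out-degree, and conjectured the converse, which was then established by Christoph and Steiner~\cite{CS}. This settles the qualitative question and leaves the quantitative one. Here the basic case is the \emph{spider} $\smkl$, the in-star with $\ell$ leaves in which every edge is replaced by a directed path of length $k$. The following was proposed in~\cite[Conjecture~1.7]{HKKMTT}.

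\begin{conjecture}[Giant spider conjecture]\label{conj:spider}
Let $k\geq 2$ and $\ell\geq 1$. Then $\smkl$ is a subgraph of
\begin{enumerate}[label=(\roman*)]
\item every digraph $G$ with $\delta^+(G)\geq k\ell$;
\item every oriented graph $G$ with $\delta^+(G)\geq k\ell/2$.
\end{enumerate}
\end{conjecture}

\noindent
For $\ell=1$, part (i) is trivial and part (ii) amounts to Thomass\'e's conjecture. For $\ell=2$, part (i) follows from the theorem on oriented paths in~\cite{ACHLMT}, because every subdivision of a spider contains that spider. For $k=2$, it was proved in~\cite{HKKMTT} with $(1+\sqrt5)\ell$ in place of $2\ell$, and then exactly by Gutowski and Kucheriya~\cite{GK}, using Vizing's theorem. For general $k$ and $\ell$, the best bound that we know of in the literature comes from~\cite{ACHLMT} and, as pointed out in~\cite{HKKMTT}, it is at least $\ell^{k!}$. Our main result proves (i) in full.

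\begin{theorem}\label{thm:main}
For all $k,\ell\geq 1$, every digraph $G$ with $\delta^+(G)\geq k\ell$ contains $\smkl$ as a subgraph.
\end{theorem}

\noindent
Since $\smkl$ has $k\ell+1$ vertices, the complete digraph of order $k\ell$ shows that the bound cannot be lowered. Gutowski and Kucheriya~\cite{GK} asked for a classification of the extremal examples when $k=2$. We give one for every $k\geq 2$.

\begin{theorem}\label{thm:extremal}
Let $k\geq 2$ and $\ell\geq 1$, and let $G$ be a digraph with $\delta^+(G)\geq k\ell-1$. Then $G$ contains no copy of $\smkl$ if and only if $G$ is a disjoint union of complete digraphs of order $k\ell$.
\end{theorem}

\noindent
The assumption $k\geq2$ is needed, as for $k=1$ every $(\ell-1)$-regular digraph is extremal. Theorem~\ref{thm:main} also determines the threshold for spiders with arbitrary out-arborescences attached. In particular, the following trees have the property asked for by Liu and Yoo, and no subdividing is needed.

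\begin{corollary}\label{cor:trees}
Let $T$ be an oriented tree of order $t$ which arises from some $\smkl$ by repeatedly adding a leaf of in-degree $1$. Then every digraph $G$ with $\delta^+(G)\geq t-1$ contains $T$ as a subgraph.
\end{corollary}

\noindent
The spider threshold is moreover the external input to the embedding theorem of~\cite{HKKMTT}. For $\ell\geq2$, let $T(k,\ell)$ be the complete $\ell$-ary out-arborescence of depth $k$ with a copy of $\smkl$ centred at each leaf. Inserting Theorem~\ref{thm:main} into~\cite[Theorem~3.3]{HKKMTT} shows that $T(k,\ell)$ is forced by minimum out-degree $3k^2\ell^{k+1}+2k\ell^k$, which is within a factor of $4k$ of its order.

In contrast with (i), part (ii) of Conjecture~\ref{conj:spider} is false.

\begin{theorem}\label{thm:oriented}
For every $s\geq 1$ there is an oriented graph $G$ of order $18s$ with $\delta^+(G)=5s$ which contains no copy of $S^-_{2,4s+1}$.
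\end{theorem}

\noindent
Thus (ii) fails for $k=2$ when $\ell=5$, and also for every $\ell\geq 17$. The oriented threshold for $S^-_{2,\ell}$ lies between $5\ell/4-O(1)$ and $2\ell-1$; it is suggested in~\cite{GK} that $\sqrt2\,\ell$ might be enough. We do not know whether (ii) holds when $k\geq3$.

The proofs for $k=2$ in~\cite{HKKMTT,GK} first select a centre by averaging, and then look for disjoint paths leading to it. We go in the opposite order. We place as many disjoint paths of order $k$ in $G$ as possible and let them slide forwards, one vertex at a time. This may go on forever, but we show that, after one shorter path is pinned down, some of the paths get stuck and are blocked only by one another. Their last vertices then send all their edges into a set with about $k$ vertices per path, and the centre is found by counting these edges. Modifying the ends of an extremal system of paths is a classical idea, which is also at the heart of~\cite{Bru}; an exchange argument on a maximal family of legs appears in~\cite{HKKMTT}. Our proofs use no outside results.

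Our method needs all legs of the spider to have the same length. The following natural extension of Theorem~\ref{thm:main} is left open, even for subdivided in-stars with legs of different lengths.

\begin{question}
Does every digraph $G$ with $\delta^+(G)\geq t-1$ contain every grounded tree of order $t$?
\end{question}

\noindent
Section~\ref{sec:construction} contains the construction for Theorem~\ref{thm:oriented}. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:trees} in Section~\ref{sec:main}, and Theorem~\ref{thm:extremal} in Section~\ref{sec:extremal}.

\paragraph*{Notation.} Digraphs are finite and non-empty, and have no loops or parallel edges. They may contain both edges $(u,v)$ and $(v,u)$; a digraph in which this never happens is an \emph{oriented graph}, and one in which it happens for all distinct $u,v$ is \emph{complete}. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$, and $\deg^+(v)=|N^+(v)|$. A \emph{terminal component} is a strongly connected component which no edge leaves. From every vertex of a digraph some terminal component can be reached.

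All paths are directed, and `disjoint' means vertex-disjoint. We often identify a path $P$ with its vertex set, so that $|P|$ is its \emph{order}. The first vertex of a non-empty path $P$ is its \emph{tail}, and the last vertex is its \emph{head}, denoted by $h(P)$. With $k$ fixed, a \emph{snake} is a path of order $k$. A \emph{leg for $v$} is a snake $P$ with $v\notin P$ and $h(P)\in N^-(v)$. Hence a digraph contains $\smkl$ if and only if there are $\ell$ pairwise disjoint legs for one of its vertices.

\section{The oriented construction}\label{sec:construction}

In this section $k=2$. We build an oriented graph in which, for each vertex, all legs can be met by a set that is considerably smaller than the out-degree.

\begin{definition}
For $s\geq1$, the vertex set of the digraph $G_s$ is the union of nine disjoint sets $A_i,B_i,C_i$, $i\in\mathbb{Z}_3$, where
\[
|A_i|=3s,\qquad |B_i|=2s,\qquad |C_i|=s.
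\]
Its edges are, for each $i\in\mathbb{Z}_3$, all edges from $A_i\cup C_i$ to $A_{i+1}\cup B_{i+1}$, and all edges from $B_i$ to $A_i\cup C_i\cup C_{i+1}$.
\end{definition}

\noindent
Put $H_i=A_{i-1}\cup C_{i-1}$. The following can be read off from the definition.

\begin{observation}\label{obs:degrees}
Every vertex $v$ of $G_s$ has $\deg^+(v)=5s$, and
\[
N^-(v)=\begin{cases}
H_i\cup B_i & \text{if } v\in A_i,\\
H_i & \text{if } v\in B_i,\\
B_{i-1}\cup B_i & \text{if } v\in C_i.
\end{cases}
\]
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
The digraph $G_s$ has $18s$ vertices and $\delta^+(G_s)=5s$. Each edge raises the index $i\in\mathbb{Z}_3$ by $0$ or $1$, so two opposite edges would both have to preserve it. However, an edge which preserves the index $i$ goes from $B_i$ to $A_i\cup C_i$. Therefore $G_s$ is an oriented graph.

By Observation~\ref{obs:degrees}, the vertices of $B_i\cup C_i$ have in-degree $4s$, so none of them is the centre of a copy of $S^-_{2,4s+1}$. Let $v\in A_i$, and let $(x,y)$ be a leg for $v$. Either $y\in H_i$, or $y\in B_i$ and then $x\in H_i$. So all legs for $v$ meet $H_i$, and at most $|H_i|=4s$ of them can be pairwise disjoint.
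\end{proof}

\section{Snakes get stuck}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Fix $k,\ell\geq1$. The proof is built around the following structure.

\begin{definition}\label{def:jam}
A \emph{jam} in a digraph $G$ is a pair $(\J,R)$, where $\J$ is a family of pairwise disjoint snakes and $R$ is a possibly empty path of order at most $k-1$ disjoint from all of them, such that the set $Z=R\cup\bigcup_{P\in\J}P$ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item $N^+(h(P))\subseteq Z$ for every $P\in\J$;
\item if $R$ is non-empty, then $N^+(h(R))\subseteq Z$;
\item $Z\neq\emptyset$.
\end{enumerate}
\end{definition}

\noindent
Note that only the heads are restricted, and the other vertices of $Z$ may have out-neighbours anywhere. Our key lemma requires no assumption on the degrees.

\begin{lemma}\label{lem:jam}
Every digraph contains a jam.
\end{lemma}

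\noindent
Given a jam $(\J,R)$ and a vertex $v\in Z$, we define
\[
\A(v)=\{P\in\J : v\notin P \text{ and } (h(P),v)\in E(G)\}.
\]
The members of $\A(v)$ are pairwise disjoint legs for $v$. The next proposition describes the jams in a digraph without a spider. We allow the minimum out-degree to be one less than in Theorem~\ref{thm:main}, as this will be needed in Section~\ref{sec:extremal}.

\begin{proposition}\label{prop:count}
Let $G$ be a digraph with $\delta^+(G)\geq k\ell-1$ which contains no copy of $\smkl$, and let $(\J,R)$ be a jam in $G$. Then $R$ is empty, $\J$ is non-empty, and every $P\in\J$ satisfies the following:
\begin{enumerate}[label=(\alph*)]
\item $\deg^+(h(P))=k\ell-1$;
\item $h(P)$ sends an edge to every other vertex of $P$;
\item $|\A(v)|=\ell-1$ for every $v\in P$.
\end{enumerate}
\end{proposition}

\noindent
Our main theorem follows at once from these two statements.

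\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\delta^+(G)\geq k\ell$ and that $G$ contains no copy of $\smkl$. By Lemma~\ref{lem:jam} there is a jam in $G$. By Proposition~\ref{prop:count} it contains a snake whose head has out-degree $k\ell-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
As $t-1\geq k\ell$, we can embed the spider by Theorem~\ref{thm:main}. We then add the leaves one by one. At each step at most $t-1$ vertices have been used, among them the vertex $u$ to which the new leaf is to be attached. So at most $t-2$ out-neighbours of $u$ are used, and one is still available.
\end{proof}

We now prove the proposition. If $R$ is empty, it is a simple double count. If not, the vertices of $R$ can receive some of the edges that we count, and we have to show that $R$ creates enough additional legs to make up for this.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
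Let $m=|\J|$ and $j=|R|$, and let $Z$ be as in Definition~\ref{def:jam}. Since $G$ contains no copy of $\smkl$, we have
\begin{equation}\label{eq:Av}
|\A(v)|\leq\ell-1\qquad\text{for all } v\in Z.
\end{equation}
For $P\in\J$, let $c(P)$ be the number of out-neighbours of $h(P)$ in $P$, and let
\[
e(P)=c(P)+\sum_{v\in P}|\A(v)|.
\]
In words, $e(P)$ is the number of edges which start at the head of a snake of $\J$ and end in $P$. By~\eqref{eq:Av} and $c(P)\leq k-1$,
\begin{equation}\label{eq:eP}
e(P)\leq (k-1)+k(\ell-1)=k\ell-1.
\end{equation}
All edges starting at these heads end in $Z$, and so
\begin{equation}\label{eq:total}
m(k\ell-1)\leq\sum_{P\in\J}\deg^+(h(P))=\sum_{P\in\J}e(P)+\sum_{v\in R}|\A(v)|.
\end{equation}

\begin{claim}\label{claim:saving}
If $j\geq1$ and $h(R)$ has an out-neighbour in $P\in\J$, then $e(P)\leq k\ell-1-j$.
\end{claim}

\begin{proof}
Write $P=(x_1,\dots,x_k)$ and $c=c(P)$, and let $x_p$ be an out-neighbour of $h(R)$. If $c\geq1$, let $q$ be the least index with $(x_k,x_q)\in E(G)$; if $c=0$, let $q=k$. In both cases $c\leq k-q$. Define a path $Q$ by
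\[
Q=\begin{cases}
(R,\,x_p,\dots,x_k) & \text{if } p\leq q,\\
(R,\,x_p,\dots,x_k,\,x_q,\dots,x_{p-1}) & \text{if } p>q.
\end{cases}
\]
In the second case $q<k$, so the edge $(x_k,x_q)$ does exist. In either case $Q$ contains $R$ and all of $x_q,\dots,x_k$, whence
\[
|Q|\geq j+(k-q+1)\geq j+c+1.
\]

Let $v$ be a vertex of $Q$ which is not among the first $k$ vertices of $Q$. As $j<k$, we have $v\in P$, and so $P\notin\A(v)$. The $k$ vertices immediately preceding $v$ on $Q$ form a leg for $v$. This leg lies in $R\cup P$ and is therefore disjoint from all members of $\A(v)$. It follows that $|\A(v)|\leq\ell-2$.

The number of such vertices $v$ is $\max\{0,|Q|-k\}\geq j+c+1-k$. Using~\eqref{eq:Av} for the other vertices of $P$, we obtain
\[
e(P)\leq c+k(\ell-1)-(j+c+1-k)=k\ell-1-j.\qedhere
\]
\end{proof}

Suppose that $j\geq1$. The head of $R$ has all its out-neighbours in $Z$, and at most $j-1\leq k-2$ of them lie in $R$. So at least $(k\ell-1)-(k-2)=k(\ell-1)+1$ of them lie on snakes of $\J$. Consequently, Claim~\ref{claim:saving} applies to at least $\ell$ snakes. Combining this with~\eqref{eq:Av}, \eqref{eq:eP} and~\eqref{eq:total} gives
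\[
m(k\ell-1)\leq m(k\ell-1)-j\ell+j(\ell-1)=m(k\ell-1)-j,
\]
which is impossible.

Hence $R$ is empty, and $\J$ is non-empty because $Z\neq\emptyset$. By~\eqref{eq:eP}, the right-hand side of~\eqref{eq:total} is now at most $m(k\ell-1)$. So equality holds in~\eqref{eq:total}, which gives (a), and in~\eqref{eq:eP} for every $P\in\J$, which gives (b) and (c).
\end{proof}

It remains to find a jam.

\begin{proof}[Proof of Lemma~\ref{lem:jam}]
Let $M\geq0$ be the maximum number of pairwise disjoint snakes in the given digraph $G$. Among all paths $R$, the empty path included, for which $G-R$ still contains $M$ pairwise disjoint snakes, choose one of maximum order. By the definition of $M$ we have $|R|\leq k-1$. The path $R$ remains fixed from now on.

A \emph{packing} is a sequence $(P_1,\dots,P_M)$ of pairwise disjoint snakes in $G-R$. A vertex is \emph{free} in this packing if it lies outside $R\cup P_1\cup\dots\cup P_M$. If the head of $P_i=(x_1,\dots,x_k)$ has a free out-neighbour $y$, then replacing $P_i$ by $(x_2,\dots,x_k,y)$ produces another packing. We call this operation an \emph{$i$-move}. Observe that immediately after the move the former tail $x_1$ is free.

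Consider the finite auxiliary digraph whose vertices are the packings and whose edges are the moves, and let $\C$ be one of its terminal components. Thus every move from a packing in $\C$ leads to a packing in $\C$, and any packing in $\C$ can be turned into any other by a sequence of moves. Call an index $i$ \emph{idle} if no packing in $\C$ admits an $i$-move. For an idle index $i$, the snake $P_i$ is the same in all packings in $\C$. Let $\J$ be the family of these snakes, and let $Z=R\cup\bigcup_{P\in\J}P$.

\begin{claim}\label{claim:free}
Every vertex $y\notin Z$ is free in some packing in $\C$.
\end{claim}

\begin{proof}
Take any packing $(P_1,\dots,P_M)$ in $\C$. If $y$ is not free in it, then $y\in P_i$ for some index $i$ which is not idle. From every packing in $\C$ we can reach a packing that admits an $i$-move, and after performing that move we are still in $\C$. Hence, starting from $(P_1,\dots,P_M)$, there is a sequence of moves which includes $k$ or more $i$-moves. The first $k$ of these remove the $k$ original vertices of $P_i$ from the $i$-th snake, one after another. Immediately after the move that removes $y$, this vertex is free.
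\end{proof}

We check that $(\J,R)$ has the three properties in Definition~\ref{def:jam}. In each case we use Claim~\ref{claim:free} to pass to a packing in $\C$ in which a given vertex $y\notin Z$ is free.
\begin{enumerate}[label=(\roman*)]
\item If $i$ is idle and $h(P_i)$ has an out-neighbour $y\notin Z$, then this packing admits an $i$-move, a contradiction.
\item If $R$ is non-empty and $h(R)$ has an out-neighbour $y\notin Z$, then the path $(R,y)$ is disjoint from the $M$ snakes of this packing. This contradicts the maximality of $R$.
\item If $Z=\emptyset$, then $R$ is empty and we may take any vertex as $y$. The one-vertex path $(y)$ is disjoint from the $M$ snakes of the packing, which again contradicts the maximality of $R$.
\end{enumerate}
So $(\J,R)$ is a jam.
\end{proof}

\section{Only cliques avoid giant spiders}\label{sec:extremal}

In this section we prove Theorem~\ref{thm:extremal}. Fix $k\geq2$ and $\ell\geq1$. The main step is the strongly connected case.

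\begin{lemma}\label{lem:strong}
If $G$ is strongly connected, has $\delta^+(G)\geq k\ell-1$ and contains no copy of $\smkl$, then $G$ is the complete digraph of order $k\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The spider $\smkl$ is a tree of order $k\ell+1$, so it is not contained in a disjoint union of digraphs of order $k\ell$.

Conversely, suppose that $G$ contains no copy of $\smkl$. Each terminal component $K$ of $G$ has $\delta^+(K)\geq k\ell-1$, so by Lemma~\ref{lem:strong} it is complete of order $k\ell$. Assume that there is an edge $(y,x)$ with $y\notin K$ and $x\in K$, and pick $v\in K\setminus\{x\}$. Then $y$, $x$ and $k-2$ further vertices of $K\setminus\{v\}$ form a leg for $v$, and the remaining $k(\ell-1)$ vertices of $K\setminus\{v\}$ split into $\ell-1$ more legs. This is a contradiction, so no edge enters a terminal component. As a terminal component can be reached from every vertex, $G$ is the disjoint union of its terminal components.
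\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strong}]
By Lemma~\ref{lem:jam} and Proposition~\ref{prop:count}, there is a jam $(\J,R)$ in $G$ with $R$ empty and $\J$ non-empty, in which every snake satisfies (a), (b) and (c).

\begin{claim}\label{claim:in}
For every $P\in\J$, the family $\A(v)$ is the same for all $v\in P$; denote it by $\A(P)$. Every edge entering $P$ from outside starts on a snake of $\A(P)$.
\end{claim}

\begin{proof}
Write $P=(x_1,\dots,x_k)$, with indices taken modulo $k$. By (b), $(x_i,x_{i+1})$ is an edge for every $i$. Let $(y,x_i)$ be an edge with $y\notin P$. Then $(y,x_i,x_{i+1},\dots,x_{i+k-2})$ is a leg for $x_{i-1}$. It must meet one of the $\ell-1$ snakes of $\A(x_{i-1})$, or else we would have a copy of $\smkl$. These snakes are disjoint from $P$, so one of them contains $y$.

Applying this with $y=h(P')$ for each $P'\in\A(x_i)$ shows that $\A(x_i)\subseteq\A(x_{i-1})$. Since this holds for every $i$, all these families are equal, and both assertions follow.
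\end{proof}

By Claim~\ref{claim:in}, no edge enters the union of the snakes of $\J$ from outside. As $G$ is strongly connected, these snakes partition $V(G)$. For $P'\in\J$, let
\[
\mathcal{B}(P')=\{P\in\J: P'\in\A(P)\}.
\]
The out-neighbours of $h(P')$ are the other $k-1$ vertices of $P'$ and all vertices on the snakes of $\mathcal{B}(P')$. So (a) gives $|\mathcal{B}(P')|=\ell-1$. By Claim~\ref{claim:in}, every vertex $x\in P'$ has all its out-neighbours on $P'$ and on the snakes of $\mathcal{B}(P')$. Apart from $x$, these snakes have just $k\ell-1$ vertices, so $x$ sends an edge to each of them. We conclude that every snake of $\J$ induces a complete digraph, and that all edges from $P'$ to $P$ are present whenever $P'\in\A(P)$.

Now fix $P\in\J$, and suppose that there are $P'\in\A(P)$ and $P''\in\A(P')$ with $P''\notin\A(P)\cup\{P\}$. Pick $v\in P$, $x\in P'$ and $y\in P''$. Since $k\geq2$, the following are legs for $v$:
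\begin{itemize}
\item the vertex $x$, followed by the vertices of $P\setminus\{v\}$;
\item the vertex $y$, followed by the vertices of $P'\setminus\{x\}$;
\item the $\ell-2$ snakes of $\A(P)\setminus\{P'\}$.
\end{itemize}
These $\ell$ legs are pairwise disjoint, a contradiction.

Hence $\A(P')\subseteq\A(P)\cup\{P\}$ for every $P'\in\A(P)$. By Claim~\ref{claim:in}, no edge enters the union of the $\ell$ snakes of $\A(P)\cup\{P\}$ from outside, so by strong connectivity this union is $V(G)$. Thus $G$ has exactly $k\ell$ vertices, and it is complete because $\delta^+(G)\geq k\ell-1$.
\end{proof}

\end{document}
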